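\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\BH}{\mathrm{BH}}
\renewcommand{\d}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The price of negative dependence in false discovery rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under negative dependence, the Benjamini--Hochberg (BH) procedure is known to control the false discovery rate (FDR) at $\alpha$ once its level is divided by about $\log(1/\alpha)$. We determine the smallest correction that any procedure can achieve. It is asymptotic to $\log\log(1/\alpha)$, and it is attained by running BH at a slightly randomized level. The randomization is needed: a fixed-point argument shows that every deterministic, symmetric and monotone thresholding procedure pays $\log(1/\alpha)$. We also find how many discoveries it takes for the correction to vanish, namely of order $\log(1/\alpha)$ with randomization and $1/\alpha$ without. One procedure with no tuning parameter has FDR at most $\alpha$ for any number of hypotheses and asymptotically recovers the discoveries of BH at every lower level. The lower bounds hold under negative association. The upper bounds hold under negative orthant dependence, and the randomized ones extend to local dependence and to Gaussian dependence with bounded spectrum.
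\end{abstract}

\tableofcontents

\section{Introduction}

The procedure of \citet{BH95} controls the FDR for independent or positively regression dependent (PRDS) p-values. With $K$ arbitrarily dependent p-values, its level has to be divided by about $\log K$ \citep{BY01}. The gap between these two results matters even for familiar models, since BH can exceed its level for correlated Gaussian tests \citep{Dobriban26}, and by an unbounded factor \citep{Lei26}.

\citet{CRW} obtained the first guarantee for BH under negative dependence. Building on the linking theorem of \citet{Su18}, they showed that BH at level $\alpha$ has FDR at most $\alpha(3.18+\log(1/\alpha))$ when the null p-values are weakly negatively dependent. This is free of $K$, but it is costly: to guarantee an FDR of $0.05$, one runs BH at level $0.006$. They asked whether a correction without the term $\log(1/\alpha)$ exists, and whether it helps to assume negative dependence of all p-values instead of only the null ones.

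Behind both questions is a more basic one, which is not tied to the BH procedure. \emph{How much of the power of BH can a valid procedure retain under negative dependence?} We measure this by the smallest $C$ for which some procedure with FDR at most $\alpha$ rejects everything that BH at level $\alpha/C$ rejects, whenever the latter makes at least $r$ discoveries. Theorem~\ref{th:main} determines this correction to first order. Table~\ref{tab:main} summarizes the answer.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\toprule
Negatively dependent & Procedures & Optimal $C$ for $r=1$ & $C\to1$ when\\
\midrule
null p-values & all & $\log(1/\alpha)$ & $r\gg1/\alpha$\\
all p-values & regular deterministic & $\log(1/\alpha)$ & $r\gg1/\alpha$\\
all p-values & all & $\log\log(1/\alpha)$ & $r\gg\log(1/\alpha)$\\
\bottomrule
\end{tabular}
\caption{The optimal correction. The third column holds up to a factor $1+o(1)$ as $\alpha\downarrow0$. The orders in the last column cannot be lowered.}
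\label{tab:main}
\end{table}

Thus no constant correction exists for any procedure. Negative dependence of all p-values does reduce the correction, by an exponential amount, but a regular deterministic procedure cannot take advantage of it.

The reason is instability. Negative dependence keeps the number of p-values below each threshold close to its mean. At a few tipping levels, however, a tiny fluctuation of these counts moves the number of BH discoveries across many orders of magnitude, and such a fluctuation can coincide with a small null p-value. A random level is unlikely to be near a tipping level. In contrast, Brouwer's theorem produces a tipping point for every regular deterministic procedure.

The closest earlier results are the following. The first row of Table~\ref{tab:main} is essentially known for BH with $r=1$ \citep{Su18,CRW}. \citet{DSZ21} showed, for independent nulls, that the effect of arbitrary non-nulls fades when there are many false discoveries. \citet[Appendix C]{Ramdas26} enlarges the corrected procedure of \citet{CRW} by e-closure, starting from the same baseline level. For Gaussian models, see \citet{Wei26} and \citet{LW26}. \citet{STS04} proved asymptotic FDR control when the empirical distribution functions of the p-values converge. As far as we know, the last two rows of the table are new.

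Some of the ideas have precedents. \citet{Rodland06} showed that the Simes test is valid on average over its level, and \citet{XR23} used external randomization to increase power under arbitrary dependence. Random thresholds \citep{ILPS22} and topological obstructions to stability \citep{CMY23} both appear in the theory of replicable learning.

Section~\ref{sec:notions} fixes the definitions and states the main theorem. Section~\ref{sec:upper} constructs the procedures. Section~\ref{sec:lower} proves the lower bounds and completes the proof of the main theorem, and Section~\ref{sec:conc} concludes.

\section{Notions of dependence and of correction}\label{sec:notions}

Let $\mathbf P=(P_1,\dots,P_K)$ take values in $[0,1]^K$. The set $\mathcal N$ of true nulls has $K_0$ elements, and $\p(P_i\le t)\le t$ for $i\in\mathcal N$ and $t\ge0$. The non-null marginals are unrestricted. The words increasing and decreasing are used in the weak sense. For $t\ge0$, write
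\[
N(t)=\sum_{i=1}^K\id\{P_i\le t\},\qquad V(t)=\sum_{i\in\mathcal N}\id\{P_i\le t\},\qquad F(t)=\E[N(t)].
\]

\subsection{Negative dependence}

The vector $\mathbf P$ is \emph{negatively orthant dependent} (NOD) if
\[
\E\Big[\prod_{i=1}^K\phi_i(P_i)\Big]\le\prod_{i=1}^K\E[\phi_i(P_i)]
\]
whenever the bounded nonnegative functions $\phi_i$ are all increasing or all decreasing. It is \emph{negatively associated} (NA) if $\mathrm{Cov}(f(\mathbf P_A),g(\mathbf P_B))\le0$ for all disjoint index sets $A,B$ and all bounded increasing $f,g$ \citep{JP83}. Negative association, negative regression dependence and negative Gaussian dependence each imply NOD; see \citet[Section 2]{CRW}.

Our randomized procedures need only one consequence of NOD. For $D\ge1$, call $\mathbf P$ \emph{$D$-sub-Poisson} if
\begin{equation}\label{eq:subP}
\E\big[e^{\theta N(t)}\big]\le\exp\Big(\frac{F(t)}{D}\big(e^{D\theta}-1\big)\Big)\qquad\text{for all }\theta\in\R\text{ and }t\ge0.
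\end{equation}
This condition holds in the following three situations. In each, take $\phi_i(p)=\exp(\theta\id\{p\le t\})$ and use $1+x\le e^x$.

\emph{Negative dependence.} If $\mathbf P$ is NOD, then \eqref{eq:subP} holds with $D=1$.

\emph{Local dependence.} If the p-values can be split into $D$ classes, each consisting of independent variables, then \eqref{eq:subP} follows from H\"older's inequality, as in \citet{Janson04}.

\emph{Gaussian dependence with bounded spectrum.} Let $\mathbf X$ be a Gaussian vector whose correlation matrix has largest eigenvalue at most $D$. Then $\E[\prod_i g_i(X_i)]\le\prod_i(\E[g_i(X_i)^D])^{1/D}$ for nonnegative measurable $g_i$ \citep[Theorem 1]{CDP15}. Hence \eqref{eq:subP} holds whenever each $P_i$ is a function of $X_i$. This covers one-sided and two-sided tests with arbitrary means.

\subsection{The optimal correction}

A procedure maps $\mathbf p\in[0,1]^K$ to a set of rejected indices, possibly using randomness independent of $\mathbf P$. Its FDP is the fraction of rejected indices that lie in $\mathcal N$, with $0/0=0$. Its FDR is the expected FDP, taken over both sources of randomness.

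The BH procedure at level $a$, written $\BH_a$, rejects the p-values that are at most $aR/K$, where $R$ is the largest integer $k\ge0$ with $N(ak/K)\ge k$. It makes exactly $R$ discoveries. We write $\BH_a^r$ for the procedure that agrees with $\BH_a$ when $R\ge r$ and rejects nothing otherwise.

A deterministic procedure is \emph{regular} if it has the form
\[
\cD(\mathbf p)=\{i:p_i\le\tau(\mathbf p)\}
\]
for a symmetric function $\tau:[0,1]^K\to\R$ that is decreasing in each coordinate. This class contains $\BH_a^r$ and all step-up and step-down procedures with fixed increasing critical values. It also contains adaptive versions of BH whose estimate of $K_0$ is symmetric and increasing in the p-values.

Fix $\alpha\in(0,1/2]$ and an integer $r\ge1$. A procedure \emph{$(C,r)$-dominates BH} if, for every $\mathbf p$, its rejection set contains $\BH^r_{\alpha/C}(\mathbf p)$ with probability one. Let $\Gamma(\alpha,r)$ be the infimum of all $C\ge1$ with the following property: for every $K$, some procedure $(C,r)$-dominates BH and has FDR at most $\alpha$ for every $\mathcal N$ and every NOD vector $\mathbf P$. Define $\Gamma^{\rm det}(\alpha,r)$ in the same way, allowing only regular deterministic procedures. Define $\Gamma^{\rm null}(\alpha,r)$ by allowing all procedures, but requiring validity whenever the null p-values alone are NOD.

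\begin{theorem}[The optimal correction]\label{th:main}
Along any sequence of pairs $(\alpha,r)$, the following statements hold.
\begin{enumerate}
\item[(i)] If $r/\log(1/\alpha)\to0$, then $\Gamma(\alpha,r)\sim\log\dfrac{\log(1/\alpha)}{r}$. If $r/\log(1/\alpha)\to\infty$, then $\Gamma(\alpha,r)\to1$.
\item[(ii)] If $\alpha r\to0$, then $\Gamma^{\rm det}(\alpha,r)\sim\Gamma^{\rm null}(\alpha,r)\sim\log\dfrac1{\alpha r}$. If $\alpha r\to\infty$, then both tend to $1$.
\end{enumerate}
The same statements hold if NOD is replaced by NA in the definitions.
\end{theorem}

The limits equal to $1$ include the case of a fixed $\alpha$ and $r\to\infty$. Each bound behind the theorem is also stated separately below.

\section{FDR control under negative dependence}\label{sec:upper}

\subsection{Two lemmas}

Throughout this section, $\alpha\in(0,1)$. We measure thresholds in units of $\alpha/K$, and write $N_y=N(\alpha y/K)$ and $F_y=F(\alpha y/K)$ for real $y\ge0$. The first lemma is the argument of \citet{BY01}, restricted to a range of thresholds. It needs no assumption on the dependence.

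\begin{lemma}\label{lem:range}
Let $0<u\le v$ be constants, and let $g$ be positive and increasing on $[u,v]$. Suppose that on an event $G$, a procedure rejects exactly the p-values that are at most $\alpha Y/K$, where $u\le Y\le v$, and makes at least $g(Y)$ discoveries. Then
\[
\E[\FDP\,\id_G]\le\alpha\Big(\frac{u}{g(u)}+\int_u^v\frac{\d y}{g(y)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=1/g(u\vee y)$ for $y\le v$ and $\phi(y)=0$ for $y>v$. On $G$, a null index $i$ contributes at most $\phi(KP_i/\alpha)$ to the FDP. Since $\phi$ is decreasing and $\p(KP_i/\alpha\le y)\le\alpha y/K$, this has mean at most $(\alpha/K)\int_0^\infty\phi(y)\d y$. Sum over $i\in\mathcal N$.
\end{proof}

The relative fluctuations of the counts will be measured by
\[
\delta(y)=\sqrt{\frac{6D\log(y/\alpha)}{y}},\qquad y\ge3.
\]
Since $\log(y/\alpha)\ge1$, this function is decreasing and satisfies
\begin{equation}\label{eq:delta}
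\delta(y)\ge\sqrt{6/y}\qquad\text{and}\qquad\delta(ye^z)\le\delta(y)\sqrt{1+z}\,e^{-z/2}\quad\text{for }z\ge0.
\end{equation}

\begin{lemma}\label{lem:chernoff}
Let $\mathbf P$ be $D$-sub-Poisson, and let $k\ge y\ge3$ be real numbers with $\delta(y)\le1$. If $F_y\ge ke^{\delta(y)}$, then $\p(N_y\le k)\le(\alpha/y)^2$. If $F_y\le ke^{-\delta(y)}$, then $\p(N_y\ge k)\le(\alpha/y)^2$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(y)$. Apply Markov's inequality to \eqref{eq:subP}, with $\theta=-\delta/D$ in the first case and $\theta=\delta/D$ in the second. The two probabilities are at most $\exp(-k(e^{\delta}-1-\delta)/D)$ and $\exp(-k(e^{-\delta}-1+\delta)/D)$, respectively. For $\delta\le1$, both are at most $\exp(-k\delta^2/(3D))\le(\alpha/y)^2$.
\end{proof}

\subsection{The BH procedure at a random level}

\begin{theorem}[Random level]\label{th:random}
Let $\mathbf P$ be $D$-sub-Poisson, let $\varepsilon\in(0,1]$, and set $A=\alpha e^{-\varepsilon U}$, where $U$ is uniform on $[0,1]$ and independent of $\mathbf P$. For every $r\ge1$ and every $s\ge r\vee3$ with $\delta(s)\le1$,
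\begin{equation}\label{eq:random}
\FDR(\BH_A^r)\le\alpha\Big(1+\log\frac sr+\frac{8\delta(s)}{\varepsilon}\Big).
\end{equation}
In particular, if $\varepsilon=1$ and $D/\alpha\ge100$, then
\begin{equation}\label{eq:loglog}
\FDR(\BH_A)\le\alpha\big(11.5+\log D+\log\log(D/\alpha)\big).
\end{equation}
\end{theorem}

Two comments may help to read the result. First, \eqref{eq:loglog} replaces the $\log K$ of \citet{BY01} by the logarithm of a quantity that measures the strength of dependence. Second, it says something about ordinary BH. For any fixed NOD vector, Markov's inequality shows that an FDR of order $\alpha\log(1/\alpha)$ can occur only at a vanishing fraction of the levels in $[\alpha/e,\alpha]$, as $\alpha\downarrow0$.

\begin{proof}
We first fix the level $a=\alpha e^{-w}$ with $w\in[0,1]$. Let $R$ be the number of discoveries of $\BH_a$, and put $Y=Re^{-w}$, so that the rejection threshold is $\alpha Y/K$. For real $y$,
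\begin{equation}\label{eq:Y}
N_y\ge ye^w\quad\text{implies}\quad Y\ge y.
\end{equation}
Indeed, the integer $k=N_y$ then satisfies $ak/K\ge\alpha y/K$, hence $N(ak/K)\ge k$ and $R\ge k\ge ye^w$.

\emph{Step 1: a deterministic range for $Y$.} For $w\in\R$, define
\begin{align*}
u(w)&=\max\big(\{0\}\cup\{y\ge s:F_y\ge ye^{w+\delta(y)}\}\big),\\
v(w)&=\max\big(\{s\}\cup\{y\ge s:F_y\ge ye^{w-\delta(y)}\}\big).
\end{align*}
The maxima exist because $F_y$ is bounded and increasing and the right-hand sides are continuous in $y$. Clearly $u(w)\le v(w)$.

Let $w\in[0,1]$. By \eqref{eq:Y} and Lemma~\ref{lem:chernoff}, $\p(Y<u(w))\le(\alpha/s)^2$. If $Y>v(w)$, then $N_y\ge k$ for some integer $k$ with $y=ke^{-w}>v(w)$. For such a $k$ we have $F_y<ke^{-\delta(y)}$, so Lemma~\ref{lem:chernoff} applies again. Since $\delta(s)\le1$ forces $s\ge6$,
\[
\p\big(Y\notin[u(w),v(w)]\big)\le\frac{\alpha^2}{s^2}+\sum_{k>se^w}\frac{\alpha^2e^{2w}}{k^2}\le\alpha^2\Big(\frac2{s^2}+\frac es\Big)\le\frac{4\alpha^2}{s}\le\alpha\,\delta(s).
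\]
The procedure $\BH_a^r$ makes discoveries only if $Y\ge re^{-w}$. Apply Lemma~\ref{lem:range} with $g(y)=ye^w$ on the interval from $u(w)\vee re^{-w}$ to $v(w)$. With
\[
X(w)=\int_s^\infty\id\{u(w)<y\le v(w)\}\frac{\d y}y,
\]
and using $e^{-w}(1+w)\le1$, we obtain
\begin{equation}\label{eq:fixed}
\begin{split}
\FDR(\BH_a^r)&\le\alpha e^{-w}\Big(1+\log\frac{se^w}{r}+X(w)\Big)+\alpha\,\delta(s)\\
&\le\alpha\Big(1+\log\frac sr+X(w)+\delta(s)\Big).
\end{split}
\end{equation}

\emph{Step 2: the range is short for most levels.} Fix $y>s$. If $v(w)\ge y$, then some $y'\ge y$ satisfies
\[
F_{y'}\ge y'e^{w-\delta(y')}\ge y'e^{(w-2\delta(y))+\delta(y')},
\]
because $\delta$ is decreasing. Hence $u(w-2\delta(y))\ge y$. As $u$ is decreasing, the set $\{w:u(w)<y\le v(w)\}$ lies in an interval of length $2\delta(y)$. By Fubini's theorem, \eqref{eq:delta} and Jensen's inequality,
\[
\E[X(\varepsilon U)]\le\frac2\varepsilon\int_s^\infty\delta(y)\frac{\d y}y\le\frac{2\delta(s)}\varepsilon\int_0^\infty\sqrt{1+z}\,e^{-z/2}\d z\le\frac{4\sqrt3\,\delta(s)}{\varepsilon}.
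\]
Averaging \eqref{eq:fixed} over $w=\varepsilon U$ proves \eqref{eq:random}.

For \eqref{eq:loglog}, take $r=1$ and $s=12D\log(D/\alpha)$. When $D/\alpha\ge100$ we have $s/\alpha\le(D/\alpha)^2$, and so $\delta(s)\le1$. Finally, $9+\log12<11.5$.
\end{proof}

\subsection{Control at the nominal level without tuning}

To make the correction in Theorem~\ref{th:random} close to $1$, one has to choose $r$ and $\varepsilon$ in advance. This can be avoided by letting the amount of randomization shrink with the threshold.

Put $\kappa(y)=5\sqrt{\delta(y)}$, and let $s$ be the smallest integer with $s\ge3$ and $\kappa(s)\le1$. Draw a standard exponential variable $\xi$ independent of $\mathbf P$. Let $J$ be the largest integer $j\ge s$ with
\[
N_j\ge j\exp\big((1+\xi)\kappa(j)\big).
\]
The procedure $\cD^*$ rejects the p-values that are at most $\alpha J/K$, and rejects nothing if there is no such $j$.

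\begin{theorem}[No asymptotic loss]\label{th:adaptive}
If $\mathbf P$ is $D$-sub-Poisson, then $\FDR(\cD^*)\le\alpha$. Moreover, let $a<\alpha$, and let $\mathbf p$ be any vector on which $\BH_a$ makes $R$ discoveries, with $y:=aR/\alpha\ge s$. Then
\begin{equation}\label{eq:contain}
\p\big(\cD^*(\mathbf p)\not\supseteq\BH_a(\mathbf p)\big)\le\exp\Big(2-\frac{\log(\alpha/a)}{\kappa(y)}\Big).
\end{equation}
\end{theorem}

For $\alpha\le1/2$ and fixed $D$ and $a/\alpha$, the right-hand side of \eqref{eq:contain} tends to zero as $R/\log(1/\alpha)\to\infty$, uniformly in $K$. With $D=1$, the procedure depends on nothing but $\alpha$ and $K$.

\begin{proof}
For $x\in\R$, let $c_j(x)=je^{(1+x)\kappa(j)}$. With $j$ ranging over the integers, define
\begin{align*}
u(x)&=\max\big(\{s\}\cup\{j\ge s:F_j\ge c_j(x)e^{\delta(j)}\}\big),\\
v(x)&=\max\big(\{s\}\cup\{j\ge s:F_j\ge c_j(x)e^{-\delta(j)}\}\big).
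\end{align*}
Condition on $\xi=x\ge0$, and write $u,v$ for these values. If $J$ exists and lies outside $[u,v]$, then either $u>s$ and $N_u<c_u(x)$, or $N_j\ge c_j(x)$ for some $j>v$. By Lemma~\ref{lem:chernoff}, this has probability at most $\sum_{j\ge u}(\alpha/j)^2\le2\alpha^2/u$.

The function $g(y)=ye^{\kappa(y)}$ is increasing on $[s,\infty)$, since $y\kappa'(y)\ge-\kappa(y)/4>-1$. The procedure makes at least $g(J)$ discoveries. Lemma~\ref{lem:range} therefore gives
\begin{equation}\label{eq:three}
\FDR(\cD^*)\le\alpha\,\E\Big[e^{-\kappa(u)}+\log\frac vu+\frac2u\Big],
\end{equation}
where now $u=u(\xi)$ and $v=v(\xi)$.

Fix a real $y\ge s$, and let $\Delta(y)=2\delta(y)/\kappa(y)=0.4\sqrt{\delta(y)}$, which is decreasing. If $v(x)>y$, then some $j>y$ satisfies
\[
F_j\ge c_j(x)e^{-\delta(j)}=c_j(x-\Delta(j))e^{\delta(j)}\ge c_j(x-\Delta(y))e^{\delta(j)},
\]
and so $u(x-\Delta(y))>y$. Let $x_y=\sup\{x:u(x)>y\}$. As $u$ is decreasing, the event $\{u\le y<v\}$ forces $\xi\in[x_y,x_y+\Delta(y)]$, while $\xi>x_y$ forces $u\le y$. The exponential distribution has hazard rate at most one, so
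\[
\p(u\le y<v)\le\Delta(y)\,\p(\xi>x_y)\le\Delta(y)\,\p(u\le y).
\]
Integrating against $\d y/y$, and using \eqref{eq:delta} and Jensen's inequality,
\[
\E\Big[\log\frac vu\Big]\le\E\Big[\int_u^\infty\Delta(y)\frac{\d y}y\Big]\le0.4\,\E\big[\sqrt{\delta(u)}\big]\int_0^\infty(1+z)^{1/4}e^{-z/4}\d z\le2.4\,\E\big[\sqrt{\delta(u)}\big].
\]
Since $\kappa(u)\le1$, we have $e^{-\kappa(u)}\le1-(1-1/e)\kappa(u)\le1-3.1\sqrt{\delta(u)}$. By \eqref{eq:delta}, $u\ge s\ge3750$ and $2/u\le0.7\sqrt{\delta(u)}$. Inserting these three bounds into \eqref{eq:three} gives $\FDR(\cD^*)\le\alpha$.

For the second claim, the threshold of $\BH_a$ is $\alpha y/K$. Let $j=\lceil y\rceil$. Then $N_j\ge R=y\alpha/a$, and $j\le ye^{1/y}\le ye^{\kappa(y)}$. Hence $N_j\ge c_j(\xi)$, and so $J\ge y$, as soon as $(2+\xi)\kappa(y)\le\log(\alpha/a)$. This proves \eqref{eq:contain}.
\end{proof}

\begin{remark}
Given $\xi$, the number of discoveries of $\cD^*$ is decreasing in each p-value, and every rejected p-value is at most $\alpha/K$ times that number. These two properties imply FDR control at $\alpha$ under PRDS \citep{BR08}. Thus $\cD^*$ is valid under positive as well as negative dependence.
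\end{remark}

\subsection{A deterministic bound}

Without randomization we rely on the null p-values alone, and a pairwise assumption suffices. The result is in the spirit of the bounds of \citet{DSZ21} for independent nulls.

\begin{proposition}\label{prop:det}
Suppose that $\p(P_i\le t,P_j\le t)\le\p(P_i\le t)\p(P_j\le t)$ for all distinct $i,j\in\mathcal N$ and all $t$. Then, for every real $r\ge1$,
\begin{equation}\label{eq:det1}
\FDR(\BH_\alpha^r)\le\alpha\big(1+(\alpha r)^{-1/3}\big)^2.
\end{equation}
If $\alpha r\le1$, then also $\FDR(\BH_\alpha^r)\le\alpha\big(5+\log(1/(\alpha r))\big)$.
\end{proposition}

\begin{proof}
Let $x_0=\alpha r$, $\rho=1+x_0^{-1/3}$ and $x_j=x_0\rho^j$. The assumption gives $\mathrm{Var}(V(t))\le\E[V(t)]\le Kt$. Hence $Z_j=(V(x_j/K)-\E[V(x_j/K)])/x_j$ satisfies $\E[Z_j^2]\le1/x_j$. If $x_{j-1}\le\alpha R<x_j$, then
\[
\FDP=\frac{V(\alpha R/K)}{R}\le\alpha\rho\,\frac{V(x_j/K)}{x_j}\le\alpha\rho\,(1+|Z_j|).
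\]
Now \eqref{eq:det1} follows from $\E[\sup_{j\ge1}|Z_j|]\le(\sum_{j\ge1}1/x_j)^{1/2}=x_0^{-1/3}$.

For the second bound, the event $\{R\ge1/\alpha\}$ contributes at most $4\alpha$ by \eqref{eq:det1}. The event $\{r\le R\le1/\alpha\}$ contributes at most $\alpha(1+\log(1/(\alpha r)))$ by Lemma~\ref{lem:range} with $g(y)=y$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{A family of negatively associated p-values}

All our examples have a single null p-value that differs from $1$. It tends to be small when the non-null p-values are large. Letting the non-nulls react to a small null is the idea behind the examples of \citet{Su18}; see also \citet{LW26}. The next lemma realizes it within negative association.

\begin{lemma}\label{lem:NA}
Let the non-null p-values $\mathbf Q=(Q_1,\dots,Q_n)$ be independent. Let $U$ be uniform on $[0,1]$ and $I$ be uniform on $\mathcal N$, with $\mathbf Q,U,I$ independent. Suppose that $W=\varphi(\mathbf Q,U)\in[0,1]$ is decreasing in each $Q_j$, and that $\p(W\le w)\le w$ for all $w\ge0$. Set
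\[
P_I=W/K_0\qquad\text{and}\qquad P_i=1\quad\text{for }i\in\mathcal N\setminus\{I\}.
\]
Then the null p-values are valid, and the vector of all $K=K_0+n$ p-values is NA.
\end{lemma}

\begin{proof}
For $i\in\mathcal N$ and $t<1$, we have $\p(P_i\le t)=\p(W\le K_0t)/K_0\le t$.

Let $f$ and $g$ be bounded increasing functions of the p-values in disjoint sets $A$ and $B$. Condition on $I=i$, and assume without loss of generality that $i\notin B$. Then $g$ is an increasing function of the non-null p-values in $B$. Given $U$ and the other non-null p-values, $f$ is a decreasing function of those same variables, and the conditional mean of $g$ is constant. By Harris's inequality \citep{Harris60}, an increasing and a decreasing function of independent variables have nonpositive covariance. Thus $\mathrm{Cov}(f,g\mid I)\le0$.

Next, $\E[f\mid I=i]=f_0-a_i$, where $f_0$ is the mean of $f$ with all null p-values set to $1$. Here $a_i\ge0$, and $a_i=0$ for $i\notin A$. Likewise $\E[g\mid I=i]=g_0-b_i$ with $b_i\ge0$, and $b_i=0$ for $i\notin B$. Since $a_ib_i=0$ for all $i$, the covariance of the two conditional means is $-\E[a_I]\E[b_I]\le0$. The law of total covariance finishes the proof.
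\end{proof}

\subsection{Arbitrary procedures}

\begin{theorem}\label{th:lowerall}
Let $C\ge1$. Suppose that for every $K$ some procedure, possibly randomized, $(C,r)$-dominates BH.
\begin{enumerate}
\item[(i)] If these procedures have FDR at most $\alpha$ whenever $\mathbf P$ is NA, then $C\ge\log\dfrac{\log_2(1/\alpha)}{2r}$.
\item[(ii)] If they have FDR at most $\alpha$ whenever the null p-values are NA, then $C\ge\log\dfrac1{\alpha r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $n=\lfloor\log_2(1/\alpha)\rfloor$ and $m=\lfloor n/2\rfloor+1$. For large $K$, put $K_0=K-n$ and $\beta=\alpha K_0/(CK)$. Each of the $n$ independent non-null p-values is $0$ or $1$ with probability $1/2$. Let $Z$ be the number of zeros.

Put $\theta_z=\beta/\p(Z=z)$ for $z<m$, and $\theta_z=0$ for $z\ge m$. This sequence is decreasing, and $\theta_0=2^n\beta\le1$. Define $W=\beta(Z+1)$ if $U<\theta_Z$, and $W=1$ otherwise. As $\beta m\le1$, the variable $W$ is increasing in $Z$, hence decreasing in $\mathbf Q$. The disjoint events
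\[
E_j=\{Z=j-1,\ U<\theta_Z\},\qquad j=1,\dots,m,
\]
each have probability $\beta$, and $W=\beta j$ on $E_j$. So $\p(W\le w)\le w$, and Lemma~\ref{lem:NA} applies.

On $E_j$ there are $j-1$ zeros and one null p-value equal to $\alpha j/(CK)$, and all other p-values are $1$. For $j\ge r$, the procedure must reject these $j$ hypotheses. It may also reject some number $h$ of the others.

To account for this, permute the $K$ indices uniformly at random. Each fixed permutation gives an NA vector, so the averaged FDR is still at most $\alpha$. Given $E_j$, the permuted vector and the randomness of the procedure, each p-value equal to $1$ is null with probability $(K_0-1)/(K-j)$. This is at least $q:=(K_0-1)/K$. The conditional mean of the FDP is therefore at least $(1+qh)/(j+h)\ge q/j$. It follows that
\[
\alpha\ge q\beta\sum_{j=r}^m\frac1j .
\]
Letting $K\to\infty$ gives $C\ge\log((m+1)/r)$, and $m+1\ge\frac12\log_2(1/\alpha)$.

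(ii) Take $n=m=\lfloor1/\alpha\rfloor$, with $K_0$ and $\beta$ as before, and let $E_1,\dots,E_m$ be disjoint events of probability $\beta$, independent of $I$. On $E_j$, set $W=\beta j$ and let exactly $j-1$ non-null p-values be $0$ and the rest $1$. Elsewhere, set $W$ and all non-null p-values to $1$. The null p-values are valid and NA by Lemma~\ref{lem:NA} without non-nulls. The argument above gives $C\ge\log((m+1)/r)$, and now $m+1\ge1/\alpha$.
\end{proof}

\subsection{Deterministic procedures}

In the proof of part (i) above, the non-null p-values have to make a large deviation, which limits their number to about $\log(1/\alpha)$. Against a deterministic procedure, ordinary fluctuations are enough, provided that we place the non-nulls at a tipping point of that procedure.

\begin{theorem}\label{th:lowerdet}
For every $\gamma\in(0,1/9)$ there is $\alpha_0>0$ such that the following holds for all $\alpha\le\alpha_0$, $r\ge1$ and $C\ge1$. If for every $K$ some regular deterministic procedure $(C,r)$-dominates BH and has FDR at most $\alpha$ whenever $\mathbf P$ is NA, then
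\[
C\ge(1-9\gamma)\log\frac1{4\alpha b},\qquad\text{where }b=\max\{r,\log^2(1/\alpha)\}.
\]
\end{theorem}

\begin{proof}
We may assume $C\le\log(1/\alpha)$ and $4\alpha b<1$, since otherwise there is nothing to prove. Set
\[
\rho=1+\gamma,\qquad\beta=(1-\gamma)\alpha/C,\qquad b_j=b\rho^j,\qquad w_j=\beta b_j .
\]
Let $L$ be the largest integer with $w_{L+1}\le1/2$. Then $L\ge1$. Let $M=\lfloor\gamma b\rfloor-1$ and
\[
\eta=\max\big\{e^{-\gamma^2b/3},\,e^{-\gamma^4M/32}\big\}.
\]
We have $b\ge\log^2(1/\alpha)$ and $w_1\ge\alpha/(2\log(1/\alpha))$. So we can choose $\alpha_0$, depending only on $\gamma$, such that
\begin{equation}\label{eq:eta}
M\ge4/\gamma^2\qquad\text{and}\qquad2\eta\le\gamma^2w_1 .
\end{equation}

\emph{Step 1: the non-null p-values.} They are independent and come in $L+1$ groups. Group $0$ has $M$ members, each equal to $0$ or $1$ with probability $1/2$. For $j=1,\dots,L$, group $j$ has $\lceil b_{L+1}\rceil$ members, each equal to
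\[
t_j=\frac{\alpha b_{j+1}}{CK}
\]
with probability $q_j$, and to $1$ otherwise. The vector $\mathbf q\in[0,1]^L$ is chosen in Step 2. Take $K$ so large that $K_0\ge(1-\gamma)K$ and $t_L<1$. Then $w_{j+1}/K_0\le t_j$.

Let $S_j$ be the number of p-values below $1$ in groups $1,\dots,j$. Let $T$ be the threshold $\tau$ of the procedure when all null p-values are set to $1$. It is a decreasing function of the non-null p-values. We claim that
\begin{equation}\label{eq:forced}
S_j\ge b_{j+1}\quad\text{implies}\quad T\ge t_j .
\end{equation}
To see this, raise every p-value that is at most $t_j$ to exactly $t_j$. There are at least $b_{j+1}\ge r$ of them, so $\BH^r_{\alpha/C}$ rejects them, and so does the procedure. Its threshold on the raised vector is thus at least $t_j$, and \eqref{eq:forced} follows because $\tau$ is decreasing.

\emph{Step 2: a tipping point.} The probability $G_j(\mathbf q)=\p(T<t_j)$ is a polynomial in $\mathbf q$. Consider the map of $[0,1]^L$ into itself whose $j$th coordinate is $q_j+G_j(\mathbf q)-w_j$, truncated to $[0,1]$. By Brouwer's theorem it has a fixed point, which we use from now on. If $q_j=1$, then $G_j=0<w_j$ by \eqref{eq:forced}, which is impossible at a fixed point. Consequently,
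\begin{equation}\label{eq:tipping}
\p(T<t_j)\le w_j\quad\text{for }j=1,\dots,L,\qquad\text{with equality if }q_j>0 .
\end{equation}

Call $j$ \emph{active} if $q_j>0$. For an active $j$, \eqref{eq:forced} and \eqref{eq:tipping} give $\p(S_j<b_{j+1})\ge w_j>\eta$. If $\E[S_j]>\rho b_{j+1}$, the Chernoff bound would make this probability at most $\exp(-\gamma^2b_{j+1}/(2\rho))\le\eta$. Hence $\E[S_j]\le\rho b_{j+1}$, and the Chernoff bound for the upper tail gives
\begin{equation}\label{eq:count}
\p(S_j>\rho^2b_{j+1})\le\eta .
\end{equation}
This also holds for $j=1$ if $1$ is not active, since then $S_1=0$.

\emph{Step 3: one more small p-value rarely matters.} Let $T'\ge T$ be the threshold when one null p-value is $0$ and the others are $1$. Let $Z$ be the number of zeros in group $0$. By the symmetry of $\tau$, we can write $T=H(Z,\mathbf S)$ and $T'=H(Z+1,\mathbf S)$ with the same function $H$, where $\mathbf S=(S_1,\dots,S_L)$ is independent of $Z$.

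Put $z_0=(1-\gamma^2/4)M/2$. For $z_0\le z\le M$, \eqref{eq:eta} gives
\[
\frac{\p(Z+1=z)}{\p(Z=z)}=\frac z{M-z+1}\ge1-\frac{\gamma^2}2-\frac2M\ge1-\gamma^2 .
\]
By Hoeffding's inequality, $\p(Z<z_0)\le\eta$. Therefore $\p(T'<t_j)\ge(1-\gamma^2)\p(T<t_j)-\eta$, and so
\begin{equation}\label{eq:mask}
\p(T<t_j\le T')\le\gamma^2w_j+\eta .
\end{equation}

\emph{Step 4: the null p-values.} Let $W=\psi(T,U)$, where $\psi(t,u)=\p(T<t)+u\,\p(T=t)$ and $U$ is an independent uniform variable. Then $W$ is uniform on $[0,1]$. It is increasing in $T$, and hence decreasing in the non-null p-values. Define the null p-values as in Lemma~\ref{lem:NA}, so that $\mathbf P$ is NA.

The actual threshold $\tau(\mathbf P)$ lies between $T$ and $T'$. Up to a null set, the events $\{T<t_j\}$ and $\{W<G_j\}$ coincide. If $w_i<W\le w_{i+1}$ for some $1\le i\le L$, then \eqref{eq:tipping} gives $T\ge t_i\ge W/K_0=P_I$. Thus the null hypothesis $I$ is rejected whenever $w_1<W\le w_{L+1}$.

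\emph{Step 5: the FDR.} Let $j<k$ be consecutive elements of the set formed by $1$, $L+1$ and the active indices. Consider the event $E=\{w_j<W<w_k\}$. All p-values in groups $j+1,\dots,k-1$ equal $1$.

If $k\le L$, then $k$ is active, and so $T<t_k$ on $E$. Outside the event in \eqref{eq:mask} for the index $k$, we also have $\tau(\mathbf P)<t_k$, and there are at most $1+M+S_j$ discoveries. If $k=L+1$, then either the same bound holds, or everything is rejected and $\FDP=K_0/K\ge1/2$. Outside the event in \eqref{eq:count},
\[
1+M+S_j\le\gamma b+\rho^3b_j\le\rho^4b_j .
\]
In all cases, $\FDP\ge1/(\rho^4b_j)$ on $E$ outside an event of probability at most $\gamma^2w_k+2\eta$. By \eqref{eq:eta} and $w_k\ge\rho w_j$, this probability is at most $2\gamma^2w_k\le4\gamma(w_k-w_j)$. Hence
\[
\E[\FDP\,\id_E]\ge\frac{(1-4\gamma)(w_k-w_j)}{\rho^4b_j}=\frac{1-4\gamma}{\rho^4}\,\beta\Big(\frac{w_k}{w_j}-1\Big)\ge\frac{1-4\gamma}{\rho^4}\,\beta\log\frac{w_k}{w_j}.
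\]
The events $E$ for different pairs $(j,k)$ are disjoint, and the logarithms telescope. Since $w_{L+1}>1/(2\rho)$ and $w_1\le\alpha\rho b$, we conclude that
\[
\alpha\ge\FDR\ge\frac{(1-4\gamma)(1-\gamma)}{(1+\gamma)^4}\,\frac\alpha C\log\frac1{2\rho^2\alpha b}\ge(1-9\gamma)\frac\alpha C\log\frac1{4\alpha b}.\qedhere
\]
\end{proof}

\subsection{Matching the bounds}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since NA implies NOD, it suffices to prove the lower bounds under NA and the upper bounds under NOD. The lower bounds are Theorems~\ref{th:lowerall} and~\ref{th:lowerdet}. For the latter, note that $\log(1/(4\alpha b))\sim\log(1/(\alpha r))$ when $\alpha r\to0$, and let $\gamma\downarrow0$.

For the upper bounds in (i), apply Theorem~\ref{th:random} with $D=1$ and with $\alpha/B$ in place of $\alpha$, for a number $B\ge1$ to be chosen. The resulting procedure $(e^\varepsilon B,r)$-dominates BH.

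Suppose first that $\Lambda:=\log(1/\alpha)/r\to\infty$. Take
\[
\varepsilon=1/\log\Lambda,\qquad s=12\varepsilon^{-2}\log(1/\alpha),\qquad B=9+\log(s/r).
\]
Eventually $sB/\alpha\le\alpha^{-2}$, so that $\delta(s)\le\varepsilon$, and \eqref{eq:random} bounds the FDR by $\alpha$. Hence
\[
\Gamma(\alpha,r)\le e^\varepsilon B=\log\Lambda+2\log\log\Lambda+O(1).
\]
If instead $\Lambda\to0$, fix $\varepsilon\in(0,1]$ and take $B=1+\varepsilon$ and $s=r$. Then $\delta(r)\to0$, so the FDR is eventually at most $\alpha$. Thus $\limsup\Gamma(\alpha,r)\le e^\varepsilon(1+\varepsilon)$, and we let $\varepsilon\downarrow0$.

For the upper bounds in (ii), use the regular procedure $\BH^r_{\alpha/C}$ and Proposition~\ref{prop:det}, which involves only the nulls. If $\alpha r\to0$, fix $\gamma>0$ and take $C=(1+\gamma)\log(1/(\alpha r))$. Eventually $5+\log(C/(\alpha r))\le C$, so the FDR is at most $\alpha$. If $\alpha r\to\infty$, then any fixed $C>1$ eventually works by \eqref{eq:det1}.
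\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined, to first order, how much of the power of BH can be retained under negative orthant dependence and under negative association. The answer depends on whether the procedure may randomize, and the whole loss is concentrated in problems with few discoveries.

\textbf{Practical implications.} A large study does not need a large correction. For a target FDR of $0.05$, the bound of \citet{CRW} divides the level by about $8.3$. Suppose that one commits in advance to reporting discoveries only if there are at least $r$ of them. By \eqref{eq:det1}, it then suffices to divide by $3.6$ for $r=100$, by $1.77$ for $r=1000$, and by $1.3$ for $r=10{,}000$. These figures require only pairwise negative dependence of the nulls. The constants in Theorems~\ref{th:random} and~\ref{th:adaptive} have not been optimized, and at conventional levels they do not improve on these figures under negative dependence. Their role there is to identify the optimal rates.

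\textbf{Discussion.} Our lower bounds use null p-values that are valid but not exactly uniform, and non-null distributions tailored to the level. They describe what can be guaranteed, and they do not suggest that BH fails in typical negatively dependent data. The examples are not Gaussian, so this paper does not settle the conjectures of \citet{CRW} that are specific to Gaussian dependence.

\textbf{Open problems.} We do not know whether Theorem~\ref{th:lowerdet} extends to deterministic procedures that are not monotone, which might extract randomness from the p-values themselves. Our upper bounds hold under negative regression dependence, but we have proved the lower bounds only under negative association. It would also be useful to find the exact value of $\Gamma(\alpha,r)$ at levels such as $0.05$.

\end{document}
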